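\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\LL{\mathbb L}
\def\OO{\mathcal O}

\begin{document}

\title{A short proof of well-posedness for stochastic porous media equations
with a general maximal monotone nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}. We give a short proof of the theorem of Barbu, Da Prato and
R\"ockner on strong solutions of stochastic porous media equations whose
nonlinearity is a maximal monotone graph of arbitrary growth. The solution is
obtained in one step, as the limit of finite dimensional It\^o equations with
Lipschitz coefficients. The argument needs no spatial smoothness of the noise,
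and it shows that the paths are strongly continuous in $H^{-1}$.

\section{Introduction}

Let $\OO\subset\R^d$, $d\ge1$, be a smooth bounded domain. We study, in the
space $H=H^{-1}(\OO)$, the problem
\begin{equation}
\label{e1.1}
\left\{\begin{array}{ll}
dX(t)-\Delta\Psi(X(t))dt\ni B(X(t))dW(t)&\mbox{in }(0,T)\times\OO,\\
\Psi(X(t))\ni0&\mbox{on }(0,T)\times\partial\OO,\\
X(0)=x&\mbox{in }\OO.
\end{array}\right.
\end{equation}
Here $\Psi$ is a maximal monotone graph, $W$ is a cylindrical Wiener process
and $B$ is Lipschitz continuous.

When $\Psi$ is continuous and behaves like a power, \eqref{e1.1} falls within
the variational theory of Pardoux \cite{P} and Krylov and Rozovskii \cite{KR},
which was extended to a class of Orlicz spaces in \cite{RRW}. Barbu, Da Prato
and R\"ockner \cite[Theorem 2.2]{BDR} (see also \cite{book}) proved existence
and uniqueness with no continuity or growth assumption. They require only that
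$\Psi$ have full domain and range and that its potential be roughly even at
infinity. Their proof starts from additive noise. It solves a regularized
parabolic equation for each $\omega$, passes to the limit by weak compactness
in $L^1$, recovers adaptedness from a deterministic uniqueness theorem, and
establishes an It\^o formula. A fixed point argument then gives \eqref{e1.1}.
For this to work the stochastic integral must be bounded in space, and the
resulting paths are weakly continuous in $H$. Barbu and Marinelli \cite{BM}
follow the same route for noise with jumps, and treat less regular $B$ through
a notion of generalized solution.

The simplest related argument that we know is that of Marinelli and Scarpa
\cite{MS1}, for the drift $\mathrm{div}\,\gamma(\nabla X)$. They avoid the
pathwise construction by including $\omega$ in the compactness argument. They
still use the variational theory to solve a viscous approximation, and they
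still go through additive noise and a fixed point; in a closing remark they
note that it is not clear how to pass to the limit directly in a multiplicative
noise term. Their theorem gives no continuity of paths, which is part of the
statement in \cite{BDR}. For semilinear equations they proved strong continuity
in \cite{MS2}, by a pathwise It\^o formula for a solution already known to be
weakly continuous.

The proof below has two steps.
\begin{itemize}
\item[(i)] We prove an energy identity for the linear equation
$du-\Delta v\,dt=G\,dW$, with $u$ and $v$ in $L^1$. The regularizations of $u$
by the heat semigroup form a Cauchy family in $L^2(\Omega;C([0,T];H))$, so the
identity and the continuity of paths come together. Uniqueness for
\eqref{e1.1} follows at once.
\item[(ii)] We approximate \eqref{e1.1} itself by one sequence of finite
dimensional equations, and subtract from their energy inequality the energy
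identity of the weak limit. The result is inequality \eqref{key}, which
identifies the drift and the diffusion simultaneously.
\end{itemize}
Thus there is no auxiliary problem with additive noise, no fixed point, no
viscosity term and no construction for fixed $\omega$. No existence theorem
for nonlinear partial differential equations is used, deterministic or
stochastic, and It\^o's formula is applied only to ordinary $H$-valued It\^o
processes.

The separate devices are known, and our contribution is the way they are
combined. Weak $L^1$ compactness obtained from the Fenchel identity, and
sub-Markovian smoothing used together with the evenness condition, come from
\cite{BDR}. Taking expectations before extracting limits, and the domination
argument of which Lemma \ref{l3.1} is a one-sided variant, are in \cite{MS1}.
Galerkin approximation, with identification of the diffusion by comparing
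energies, is the method of \cite{P}, \cite{KR}. For spatial smoothing as a
route to It\^o's formula and continuity in the classical setting see \cite{K}.
Expressing an inclusion by the vanishing of a Fenchel gap is the idea of Brezis
and Ekeland \cite{BE}, applied to stochastic equations in \cite{Ba}.

\subsection{Notations}

We write $Q_t=(0,t)\times\OO$, $\Omega_T=(0,T)\times\Omega$ and
$\LL^1=L^1(Q_T\times\Omega)$, and we omit $d\xi\,ds$ from integrals over $Q_t$.
Let $A=-\Delta:H^1_0(\OO)\to H$, and let $\{e_k\}$ be an orthonormal basis of
$L^2(\OO)$ with $Ae_k=\lambda_ke_k$. Each $e_k$ is bounded. The symbol $(f,g)$
stands for $\int_\OO fg\,d\xi$, and also for the duality between $H$ and
$H_0^1(\OO)$. The scalar product of $H$ is
$\langle f,g\rangle_{-1}=(A^{-1}f,g)$ and its norm is $|\cdot|_{-1}$.

The norm of the space $L_{HS}(L^2(\OO),H)$ of Hilbert--Schmidt operators is
denoted by $\|\cdot\|$. The predictable processes $G$ with values in this space
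and $\E\int_0^T\|G\|^2ds<\infty$ form a Hilbert space $\mathcal G$. By
$C_W([0,T];H)$ we mean the adapted, mean square continuous processes, and $C^w$
indicates weak continuity. Indistinguishable processes are identified.

We use the following standard facts on the Dirichlet heat semigroup
$S_\varepsilon=e^{-\varepsilon A}$ (see \cite{D}). For $\varepsilon>0$ it has a
bounded symmetric kernel with
\begin{equation}
\label{kernel}
p_\varepsilon(\xi,\xi')\ge0,\qquad\int_\OO p_\varepsilon(\xi,\xi')\,d\xi'\le1.
\end{equation}
It is a strongly continuous contraction semigroup on $L^1(\OO)$ and on $H$, it
maps both spaces continuously into $H^1_0(\OO)$, and
$(S_\varepsilon f,e_k)=e^{-\varepsilon\lambda_k}(f,e_k)$. By dominated
convergence it is also strongly continuous on $\LL^1$ and on $\mathcal G$.

Two elements $f\in L^1(\OO)$ and $h\in H$ are equal as distributions if and
only if $(f,e_k)=(h,e_k)$ for all $k$. Indeed, this condition gives
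$S_\varepsilon f=S_\varepsilon h$, and we let $\varepsilon\to0$. For the
converse, $e_k$ is the limit, in $H_0^1(\OO)$ and a.e., of uniformly bounded
test functions.

Finally we recall three facts about $L^1$ of a finite measure space.
\begin{itemize}
\item[(a)] If $f_n\to f$ in measure and $|f_n|\le g_n$, where $\{g_n\}$
converges in $L^1$, then $f_n\to f$ in $L^1$ (Vitali).
\item[(b)] If $\phi\ge0$, $\phi(r)/|r|\to\infty$ as $|r|\to\infty$, and
$\sup_n\int\phi(f_n)<\infty$, then $\{f_n\}$ has a weakly convergent
subsequence in $L^1$ (de la Vall\'ee Poussin, Dunford--Pettis).
\item[(c)] If $\phi:\R\to[0,\infty)$ is convex, then $f\mapsto\int\phi(f)$ is
weakly lower semicontinuous on $L^1$ (Fatou, Mazur).
\end{itemize}

\section{The main result}

\subsection{Hypotheses}

\noindent$(H_1)$ {\it $W(t)=\sum_k\beta_k(t)e_k$, where the $\beta_k$ are
independent Brownian motions on a probability space $(\Omega,\mathcal F,\P)$
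with a right continuous filtration $\{\mathcal F_t\}$.}\medskip

\noindent$(H_2)$ {\it $B:H\to L_{HS}(L^2(\OO),H)$ satisfies
$\|B(f)-B(g)\|\le L|f-g|_{-1}$ for all $f,g\in H$.}\medskip

\noindent$(H_3)$ {\it The graph $\Psi\subset\R\times\R$ is maximal monotone,
its domain and its range are $\R$, and $0\in\Psi(0)$. The convex function $j$
determined by $\partial j=\Psi$, $j(0)=0$, satisfies}
$$
\limsup_{|r|\to\infty}\frac{j(-r)}{j(r)}<\infty.
$$

Hypotheses $(H_1)$ and $(H_3)$ are those of \cite{BDR}. There $B$ is required
to be Lipschitz from $H$ to $L_{HS}(L^2(\OO),D(A^\gamma))$ with $\gamma>d/2$,
which implies $(H_2)$.

Let $j^*(p)=\sup_r\{rp-j(r)\}$. The Fenchel--Young inequality (see \cite{Br})
reads
\begin{equation}
\label{young}
j(r)+j^*(p)-rp\ge0,\quad\mbox{with equality if and only if }p\in\Psi(r).
\end{equation}
The functions $j$ and $j^*$ are nonnegative, and they are finite because $\Psi$
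has full domain and range. Taking $p=\pm N$, or $r=\pm N$, in \eqref{young},
with $N$ arbitrary, we see that
\begin{equation}
\label{super}
\lim_{|r|\to\infty}\frac{j(r)}{|r|}=\lim_{|p|\to\infty}\frac{j^*(p)}{|p|}=\infty.
\end{equation}
By $(H_3)$ and the continuity of $j$, there is $M\ge1$ with
$j(-r)\le M(1+j(r))$ for all $r$. Hence \eqref{young}, applied to $r$ and to
$-r$, gives
\begin{equation}
\label{abs}
|rp|\le M(1+j(r))+j^*(p),\qquad r,p\in\R.
\end{equation}

The notion of solution is that of \cite[Definition 2.1]{BDR}.

\begin{Definition}
\label{d2.1}
A strong solution of \eqref{e1.1} is a process $X\in C_W([0,T];H)\cap\LL^1$,
with paths in $C^w([0,T];H)$ $\P$-a.s., for which there is $\eta\in\LL^1$ such
that $j(X),j^*(\eta)\in\LL^1$ and, $\P$-a.s.,
\begin{gather}
\label{incl}
\eta\in\Psi(X)\ \mbox{ a.e. in }Q_T,\qquad
\int_0^\bullet\eta\,ds\in C^w([0,T];H^1_0(\OO)),\\
\label{eq}
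X(t)+A\int_0^t\eta\,ds=x+\int_0^tB(X)\,dW,\qquad t\in[0,T].
\end{gather}
\end{Definition}

\begin{Theorem}
\label{t2.2}
Assume $(H_1)$, $(H_2)$, $(H_3)$. Then \eqref{e1.1} has exactly one strong
solution $X(\cdot,x)$ for every $x\in H$. It belongs to
$L^2(\Omega;C([0,T];H))$, and
\begin{equation}
\label{lip}
\E|X(t,x)-X(t,y)|_{-1}^2\le e^{L^2t}|x-y|_{-1}^2,\qquad t\in[0,T],\ x,y\in H.
\end{equation}
\end{Theorem}

The proof, given in Section 4, rests on the following linear result, proved in
Section 3. Introduce the vector spaces
$$
\mathcal U=\mathrm{span}\{u\in\LL^1:\ j(u)\in\LL^1\},\qquad
\mathcal V=\mathrm{span}\{v\in\LL^1:\ j^*(v)\in\LL^1\}.
$$

\begin{Theorem}
\label{t2.3}
Assume $(H_1)$, $(H_3)$. Let $y\in H$, $G\in\mathcal G$ and $v\in\mathcal V$,
with $\int_0^\bullet v\,ds$ adapted, and set
\begin{equation}
\label{modes}
u_k(t)=(y,e_k)-\lambda_k\int_0^t(v,e_k)\,ds+\Big(\int_0^tG\,dW,e_k\Big).
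\end{equation}
Suppose that $u\in\mathcal U$ satisfies $(u,e_k)=u_k$ a.e.\ in $\Omega_T$, for
every $k$. Then $uv\in\LL^1$, and $u$ coincides a.e.\ in $\Omega_T$ with an
adapted process $Y\in L^2(\Omega;C([0,T];H))$ such that, $\P$-a.s.,
$(Y(t),e_k)=u_k(t)$ for all $t$ and $k$. Moreover,
\begin{equation}
\label{energy}
\E|Y(t)|_{-1}^2+2\E\int_{Q_t}uv=|y|_{-1}^2+\E\int_0^t\|G\|^2ds,\qquad t\in[0,T].
\end{equation}
\end{Theorem}

\begin{Remark}
\em Estimate \eqref{lip} gives the estimate of \cite[Theorem 2.2]{BDR} with
$C=e^{L^2T}$. Since $T$ is arbitrary, \eqref{lip} holds for all $t\ge0$. The
constant has to depend on the time horizon, even under the hypotheses of
\cite{BDR}. For example, if $\Psi(r)=r$ and $B(f)h=\sigma(f,e_1)(h,e_1)e_1$,
then $X(t,0)=0$ and
$\E|X(t,e_1)|_{-1}^2=e^{(\sigma^2-2\lambda_1)t}|e_1|_{-1}^2$.
\end{Remark}

\begin{Remark}
\em Section 4 applies unchanged when $B(X)$ is replaced by a given process in
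$\mathcal G$. Together with \eqref{energy} for the difference of two solutions,
this also gives the result for additive noise, \cite[Theorem 2.3]{BDR}.
\end{Remark}

\section{Proof of Theorem \ref{t2.3}}

\begin{Lemma}
\label{l3.1}
If $u\in\mathcal U$ and $v\in\mathcal V$, then $vS_\varepsilon u\in\LL^1$ for
all $\varepsilon\ge0$, and $vS_\varepsilon u\to vu$ in $\LL^1$ as
$\varepsilon\to0$.
\end{Lemma}
{\bf Proof}. By bilinearity we may assume that $j(u),j^*(v)\in\LL^1$. Take
$r=u(t,\xi')$ and $p=v(t,\xi)$ in \eqref{abs}, and integrate against
$p_\varepsilon(\xi,\xi')d\xi'$. By \eqref{kernel},
$$
|vS_\varepsilon u|\le M(1+S_\varepsilon j(u))+j^*(v).
$$
The right hand side converges in $\LL^1$, and $vS_\varepsilon u\to vu$ in
measure. So (a) applies. $\Box$\bigskip

The next lemma is classical. We include its proof for completeness.

\begin{Lemma}
\label{l3.2}
Let $y\in H$, $f\in L^1(\Omega_T;H)$ and $G\in\mathcal G$. Suppose that
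$Y(t)=y-\int_0^tf\,ds+\int_0^tG\,dW$ is adapted and that
$\langle f,Y\rangle_{-1}\in L^1(\Omega_T)$. Then
\begin{gather}
\label{max}
\E\sup_{t\le T}|Y(t)|_{-1}^2\le38\Big(|y|_{-1}^2
+\E\int_0^T\big(|\langle f,Y\rangle_{-1}|+\|G\|^2\big)ds\Big),\\
\label{ito}
\E|Y(t)|_{-1}^2+2\E\int_0^t\langle f,Y\rangle_{-1}ds
=|y|_{-1}^2+\E\int_0^t\|G\|^2ds.
\end{gather}
\end{Lemma}
{\bf Proof}. Since $f$ is a.e.\ the left derivative of a continuous adapted
process, we may take it predictable. It\^o's formula in $H$ (see \cite{DZ})
gives
$$
|Y(t)|_{-1}^2+2\int_0^t\langle f,Y\rangle_{-1}ds
=|y|_{-1}^2+\int_0^t\|G\|^2ds+m(t),
$$
where $m(t)=2\int_0^t\langle Y,G\,dW\rangle_{-1}$. Let
$\tau=T\wedge\inf\{t:|Y(t)|_{-1}\ge N\}$. Davis' inequality
$\E\sup_{t\le\tau}|m(t)|\le3\E\langle m\rangle_\tau^{1/2}$ implies
$$
\E\sup_{t\le\tau}|m(t)|\le\frac12\,\E\sup_{t\le\tau}|Y(t)|_{-1}^2
+18\,\E\int_0^T\|G\|^2ds.
$$
Insert this in It\^o's formula, absorb the first term, and let $N\to\infty$.
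This gives \eqref{max}. It follows that $\E\sup_{t\le T}|m(t)|<\infty$, so $m$
is a martingale and \eqref{ito} holds. $\Box$\bigskip

\noindent{\bf Proof of Theorem \ref{t2.3}}. For $\varepsilon>0$ the operator
$AS_\varepsilon$ is bounded from $L^1(\OO)$ to $H$. Therefore
$$
Y_\varepsilon(t):=S_\varepsilon y-\int_0^tAS_\varepsilon v\,ds
+\int_0^tS_\varepsilon G\,dW
$$
is a continuous adapted process in $H$. We have
$(Y_\varepsilon(t),e_k)=e^{-\varepsilon\lambda_k}u_k(t)$, and so
$Y_\varepsilon=S_\varepsilon u$ a.e.\ in $\Omega_T$. Set
$D_\varepsilon=(v,S_\varepsilon u)$. By the symmetry of the semigroup,
$$
\langle AS_\varepsilon v,Y_\delta\rangle_{-1}
=(S_\varepsilon v,S_\delta u)=D_{\varepsilon+\delta},
\qquad\varepsilon,\delta>0.
$$
By Lemma \ref{l3.1}, $D_\varepsilon$ belongs to $L^1(\Omega_T)$ and converges
there to $\int_\OO uv\,d\xi$. Applying \eqref{max} to $Y_\varepsilon-Y_\delta$
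we get
\begin{multline*}
\frac1{38}\,\E\sup_{t\le T}|Y_\varepsilon(t)-Y_\delta(t)|_{-1}^2
\le|(S_\varepsilon-S_\delta)y|_{-1}^2\\
+\E\int_0^T\big(|D_{2\varepsilon}-2D_{\varepsilon+\delta}+D_{2\delta}|
+\|(S_\varepsilon-S_\delta)G\|^2\big)ds,
\end{multline*}
which tends to $0$ as $\varepsilon,\delta\to0$. Hence $Y_\varepsilon$ converges
in $L^2(\Omega;C([0,T];H))$ to an adapted process $Y$. Its coefficients are
$(Y(t),e_k)=u_k(t)$, and so $Y=u$ a.e. Finally, \eqref{ito} for $Y_\varepsilon$
reads
$$
\E|Y_\varepsilon(t)|_{-1}^2+2\E\int_0^tD_{2\varepsilon}\,ds
=|S_\varepsilon y|_{-1}^2+\E\int_0^t\|S_\varepsilon G\|^2ds,
$$
and \eqref{energy} follows as $\varepsilon\to0$. $\Box$

\section{Proof of Theorem \ref{t2.2}}

\subsection{Uniqueness}

Let $(X,\eta)$ and $(\tilde X,\tilde\eta)$ be strong solutions starting from
$x$ and $y$. Being adapted and weakly continuous, $X$ and $\tilde X$ are
predictable, so $G=B(X)-B(\tilde X)$ belongs to $\mathcal G$. Also
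$u=X-\tilde X\in\mathcal U$ and $v=\eta-\tilde\eta\in\mathcal V$. By
\eqref{eq}, $\int_0^\bullet v\,ds$ is adapted and $(u(t),e_k)$ is given for all
$t$ by \eqref{modes}, with initial value $x-y$. Thus Theorem \ref{t2.3}
applies, with $Y=u$. Since $uv\ge0$ by monotonicity,
$$
\E|u(t)|_{-1}^2\le|x-y|_{-1}^2+L^2\int_0^t\E|u(s)|_{-1}^2ds.
$$
Gronwall's lemma gives \eqref{lip}. For $x=y$ it gives $X(t)=\tilde X(t)$
$\P$-a.s.\ for each $t$, and by weak continuity the two processes are
indistinguishable.

\subsection{A-priori estimates}

Let $\Pi_nf=\sum_{k\le n}(f,e_k)e_k$. This projection is orthogonal both in
$L^2(\OO)$ and in $H$. Let $J_n=(1+\frac1n\Psi)^{-1}$ and $\Psi_n=n(1-J_n)$ be
the resolvent and the Yosida approximation of $\Psi$. They are Lipschitz
functions on $\R$, and $\Psi_n(r)\in\Psi(J_nr)$ (see \cite{Br}). The equation
\begin{equation}
\label{gal}
X_n(t)=\Pi_nx-\int_0^tA\Pi_n\Psi_n(X_n)\,ds+\int_0^t\Pi_nB(X_n)\,dW
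\end{equation}
has globally Lipschitz coefficients on $\mathrm{span}\{e_1,\dots,e_n\}$. It
therefore has a continuous adapted solution with
$\E\sup_{t\le T}|X_n(t)|_{-1}^2<\infty$ (see \cite{DZ}).

Set $Z_n=J_n(X_n)$ and $\eta_n=\Psi_n(X_n)$. Then $X_n=Z_n+\eta_n/n$ and
$\eta_n\in\Psi(Z_n)$. By \eqref{young},
$$
\langle A\Pi_n\eta_n,X_n\rangle_{-1}=(\eta_n,X_n)\ge(\eta_n,Z_n)
=\int_\OO\big(j(Z_n)+j^*(\eta_n)\big)d\xi.
$$
Hence \eqref{ito} yields
\begin{equation}
\label{apriori}
\E|X_n(t)|_{-1}^2+2\E\int_{Q_t}\big(j(Z_n)+j^*(\eta_n)\big)
\le|x|_{-1}^2+\E\int_0^t\|B(X_n)\|^2ds.
\end{equation}
We have $j,j^*\ge0$ and $\|B(X_n)\|\le\|B(0)\|+L|X_n|_{-1}$. By Gronwall's
lemma, all terms in \eqref{apriori} are bounded uniformly in $n$ and
$t\in[0,T]$.

\subsection{Convergence for $n\to\infty$}

By these bounds, \eqref{super} and (b), along a subsequence we have
$$
Z_n\to X,\quad\eta_n\to\eta\quad\mbox{weakly in }\LL^1,\qquad
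B(X_n)\to G\quad\mbox{weakly in }\mathcal G.
$$
Since $\eta_n/n\to0$ in $\LL^1$, also $X_n\to X$ weakly in $\LL^1$. The limit
$\eta$ is predictable, because the predictable processes form a closed subspace
of $\LL^1$. By (c), for every $t$,
\begin{equation}
\label{lsc}
\E\int_{Q_t}\big(j(X)+j^*(\eta)\big)
\le\liminf_{n\to\infty}\E\int_{Q_t}\big(j(Z_n)+j^*(\eta_n)\big)<\infty.
\end{equation}
In particular $X\in\mathcal U$ and $\eta\in\mathcal V$.

Define $u_k$ by \eqref{modes} with $y=x$ and $v=\eta$. For $n\ge k$, equation
\eqref{gal} gives
$$
(X_n(t),e_k)=(x,e_k)-\lambda_k\int_0^t(\eta_n,e_k)\,ds
+\Big(\int_0^tB(X_n)\,dW,e_k\Big).
$$
Bounded linear maps preserve weak convergence. So the right hand side tends to
$u_k$ weakly in $L^1(\Omega_T)$, and to $u_k(t)$ weakly in $L^1(\Omega)$ for
each fixed $t$. The first convergence shows that $(X,e_k)=u_k$ a.e. By Theorem
\ref{t2.3} we may therefore take $X$ adapted and in $L^2(\Omega;C([0,T];H))$,
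with $(X(t),e_k)=u_k(t)$ for all $t$, and
\begin{equation}
\label{limit}
\E|X(t)|_{-1}^2+2\E\int_{Q_t}X\eta=|x|_{-1}^2+\E\int_0^t\|G\|^2ds.
\end{equation}
The second convergence then shows that $X_n(t)\to X(t)$ weakly in
$L^2(\Omega;H)$ for every $t$. Indeed, the sequence is bounded in this space,
and the elements $1_Fe_k$, $F\in\mathcal F$, $k\in\N$, span a dense subspace.

It remains to identify $\eta$ and $G$. Set
$$
\varphi_n(t)=\E|X_n(t)-X(t)|_{-1}^2,\qquad
\varphi(t)=\limsup_{n\to\infty}\varphi_n(t).
$$
The functions $\varphi_n$ are continuous and uniformly bounded. Fix $t$.
Expanding the squares and using the weak convergence of $X_n(t)$ and of
$B(X_n)$, we find
\begin{align*}
\E|X_n(t)|_{-1}^2-\E|X(t)|_{-1}^2&=\varphi_n(t)+o(1),\\
\E\int_0^t\big(\|B(X_n)\|^2-\|G\|^2\big)ds
&=\E\int_0^t\|B(X_n)-B(X)\|^2ds\\
&\qquad-\E\int_0^t\|G-B(X)\|^2ds+o(1).
\end{align*}
Subtracting \eqref{limit} from \eqref{apriori} and using $(H_2)$, we thus
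obtain
\begin{multline*}
\varphi_n(t)+2\E\int_{Q_t}\big(j(Z_n)+j^*(\eta_n)-X\eta\big)
+\E\int_0^t\|G-B(X)\|^2ds\\
\le L^2\int_0^t\varphi_n(s)\,ds+o(1).
\end{multline*}
Take the upper limit, using \eqref{lsc} on the left and Fatou's lemma on the
right. For all $t\in[0,T]$,
\begin{multline}
\label{key}
\varphi(t)+2\E\int_{Q_t}\big(j(X)+j^*(\eta)-X\eta\big)
+\E\int_0^t\|G-B(X)\|^2ds\\
\le L^2\int_0^t\varphi(s)\,ds.
\end{multline}
The three terms on the left are nonnegative, the second by \eqref{young}.
Gronwall's lemma gives $\varphi=0$, and then all three vanish. Therefore
$G=B(X)$ and, by the case of equality in \eqref{young}, $\eta\in\Psi(X)$ a.e.

Finally, the process $A^{-1}\big(x+\int_0^tB(X)dW-X(t)\big)$ is continuous in
$H^1_0(\OO)$. Since $(X(t),e_k)=u_k(t)$, it has the same coefficients as
$\int_0^t\eta\,ds$, so the two are equal. This proves \eqref{incl} and
\eqref{eq}. We have $j(X),j^*(\eta)\in\LL^1$ by \eqref{lsc}, and
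$X\in C_W([0,T];H)$ by dominated convergence. Hence $X$ is a strong solution
belonging to $L^2(\Omega;C([0,T];H))$, and Theorem \ref{t2.2} is proved. $\Box$

\end{document}
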